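\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbf P}}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}

\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frm}{\mathfrak{m}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\fpt}{fpt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

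\begin{document}

\title{Test ideals of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 13A35; Secondary 14F18, 52C35}
\keywords{Test ideals, multiplier ideals, hyperplane arrangements}

\begin{abstract}
We extend Musta\c{t}\v{a}'s formula for the multiplier ideals of a hyperplane
arrangement to test ideals in characteristic $p$. If the arrangement lifts
modulo $p^2$ and $p$ is at least the dimension, the formula gives the test
ideal exactly, immediately to the left of every multiple of $1/p$. The two
families of ideals thus differ by a shift of at most $1/p$, and this is
optimal. The lifting hypothesis cannot be removed. For arbitrary arrangements,
in every dimension and characteristic, we show that the $F$-pure threshold
exceeds half the log canonical threshold minus $1/p$.
\end{abstract}

\maketitle

\section*{Introduction}

To a polynomial $f$ over a field of characteristic $p>0$ and a real number
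$\lambda\geq 0$, Hara and Yoshida attach the test ideal $\tau(f^{\lambda})$.
They prove in \cite{HY} that for a fixed complex polynomial and a fixed
exponent, the multiplier ideal reduces to the test ideal when $p\gg 0$. By
\cite{BHMM}, the two families agree for $p\gg 0$ up to a shift of the exponent
by $C/p$, where $C$ depends on $f$. Test ideals therefore determine multiplier
ideals. They are harder to compute, since they cannot be read off from a log
resolution and depend on the arithmetic of the coefficients.

The multiplier ideals of a complex hyperplane arrangement were computed by
Musta\c{t}\v{a} in \cite{Mus}. Teitler \cite{Tei} allowed multiplicities and
reduced the number of terms in the formula, and Saito \cite{Sai} extended it
to locally conical divisors. Jumping coefficients and Hodge ideals of
arrangements are studied in \cite{BS} and \cite{DM}. All this takes place in
characteristic zero. The closest results in characteristic $p$ that we know of
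concern lines through the origin of the plane (see \cite{CGS} and \cite{HT}).

Our purpose is to prove a form of Musta\c{t}\v{a}'s theorem for test ideals,
valid at a given prime and in any dimension. It implies the original theorem
(see Remark~\ref{recover}).

Let $k$ be an algebraically closed field of characteristic $p>0$, let
$V\simeq k^n$ and $S=\Sym(V^*)$. We consider a central arrangement $\cA$ of
distinct hyperplanes $H_1,\ldots,H_d$ in $V$, with linear equations
$h_1,\ldots,h_d$, and we put $f=\prod_ih_i$. As in \cite{Mus}, we write
$L'(\cA)$ for the set of intersections $W\neq V$ of hyperplanes of $\cA$. Such
a $W$ has ideal $I_W$ and codimension $r(W)$, and it lies on $s(W)$ of the
hyperplanes. For $a\in\RR_{\geq 0}^d$ we set $a(W)=\sum_{H_i\supseteq W}a_i$,
we write $h^a$ for the formal product $\prod_ih_i^{a_i}$, and we define
\begin{equation}\label{defI}
\cI(h^a)=\bigcap_{W\in L'(\cA)}I_W^{\lfloor a(W)\rfloor-r(W)+1},
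\end{equation}
nonpositive powers being the unit ideal. Over $\CC$, the theorem of \cite{Mus}
and \cite{Tei} says that (\ref{defI}) is the multiplier ideal of $h^a$.

Let $R$ be the ring of Witt vectors of length two over $k$. We say that $\cA$
\emph{lifts modulo $p^2$} if there are a free $R$-module $M$ lifting $V^*$ and
direct summands $M_W\subseteq M$ lifting the subspaces
$W^{\perp}\subseteq V^*$, for $W\in L'(\cA)$, such that $M_W\subseteq M_{W'}$
whenever $W\supseteq W'$. Generic and graphic arrangements have this property.
So does every arrangement of $d$ hyperplanes once $p$ exceeds a bound depending
only on $d$ (see Remark~\ref{uniform}).

\begin{theorem}\label{main}
Suppose that $\cA$ lifts modulo $p^2$ and that $p\geq n$. If
$a_1,\ldots,a_d$ are positive integer multiples of $1/p$, then for
$0<\epsilon\ll 1$
\begin{equation}\label{formula}
\tau(h^{(1-\epsilon)a})=\cI(h^{(1-\epsilon)a})
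=\bigcap_{W\in L'(\cA)}I_W^{\lceil a(W)\rceil-r(W)}.
\end{equation}
In particular, for every real $\lambda\geq 0$ we have
\begin{equation}\label{sandwich}
\cI(f^{\lambda+1/p})\subseteq\tau(f^{\lambda})\subseteq\cI(f^{\lambda}).
\end{equation}
\end{theorem}

The condition on $p$ does not involve the number of hyperplanes, and the shift
in (\ref{sandwich}) involves neither $d$ nor $n$. It cannot be replaced by
$\gamma/p$ for any $\gamma<1$ (Example~\ref{ex_sharp}).

One would like to have (\ref{formula}) for all arrangements, but this is false.
For every $p\geq 5$ it fails for the planes in $k^3$ defined over $\FF_p$
(Example~\ref{ex_counter}). What we can prove with no hypothesis on $\cA$ or on
$p$ is a description of the zero locus of the test ideals, up to a factor of two
in the exponent. We denote the zero locus of an ideal $\frb$ by $Z(\frb)$.

\begin{theorem}\label{general}
Let $\cA$ be any central arrangement. If $a_1,\ldots,a_d$ are positive integer
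multiples of $1/p$ and
$$a(W)\leq\lfloor r(W)/2\rfloor+1\quad\text{for all }W\in L'(\cA),$$
then $\tau(h^{(1-\epsilon)a})=S$ for $0<\epsilon\leq 1$. In particular, for
every $\lambda\geq 0$
$$Z(\cI(f^{\lambda}))\subseteq Z(\tau(f^{\lambda}))\subseteq
Z(\cI(f^{2\lambda+2/p})).$$
\end{theorem}

Here $n$ may be arbitrarily large compared with $p$. The $F$-pure threshold
$\fpt(f)$ is the least $\lambda$ with $\tau(f^{\lambda})\neq S$. Its
counterpart for (\ref{defI}) is the log canonical threshold
$\lc(f)=\min_Wr(W)/s(W)$.

\begin{corollary}\label{cor}
For every central arrangement we have
$$\frac{\lc(f)}{2}-\frac{1}{p}<\fpt(f)\leq\lc(f).$$
Under the hypotheses of Theorem~\ref{main}, we have
$\fpt(f)\geq\lfloor p\cdot\lc(f)\rfloor/p$.
\end{corollary}

Both theorems come from a resolution of a twisted logarithmic de Rham complex,
indexed by flags in $L'(\cA)$. It is a version for differential forms of
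results on products of linear ideals due to Conca and Herzog \cite{CH} and to
Derksen \cite{Der}. For Theorem~\ref{main} we combine it with the homotopies
between liftings of Frobenius found by Deligne and Illusie \cite{DI}. The use
of \cite{DI} to prove the surjectivity of Frobenius trace maps goes back to
Hara \cite{Har}. We prove Theorem~\ref{main} in the first section and treat
arrangements without a lifting in the second. The last section contains
consequences for $F$-jumping coefficients, examples, and two questions that we
leave open.

\section{Proof of the main result}

We start with the facts about test ideals that we need, for which we refer to
\cite{BMS}. If $q$ is a power of $p$ and $\frb\subseteq S$ is an ideal, then
$\frb^{[1/q]}$ is the smallest ideal $\frc$ with $\frb\subseteq\frc^{[q]}$.
Here $\frc^{[q]}$ is generated by the $q$-th powers of the elements of $\frc$.
By definition,
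$$\tau(h^a)=\big(h^{\lceil qa\rceil}\big)^{[1/q]}\quad\text{for }q\gg 0.$$
These ideals decrease with $a$, commute with localization, and satisfy
$\tau(h^{a/p})=\tau(h^a)^{[1/p]}$. Looking at monomials, one sees that
$(I_W^m)^{[1/q]}$ lies in the power of $I_W$ with exponent
$\lceil (m+r(W))/q\rceil-r(W)$. Taking $m=\lceil qa(W)\rceil$ gives
\begin{equation}\label{easy}
\tau(h^a)\subseteq\cI(h^a).
\end{equation}

All these ideals are extended from the quotient of $V$ by $\bigcap_iH_i$, and a
lifting of $\cA$ induces a lifting of the arrangement in this quotient. In
proving the theorems we may thus assume that $\cA$ is essential, that is,
$\bigcap_iH_i=0$.

Let $x_1,\ldots,x_n$ be linear coordinates, let $\frm=(x_1,\ldots,x_n)$, and
let $\Omega=\Omega_V$ be the de Rham complex of $S$. Besides the degree of
forms, it has a grading by \emph{weight}, in which $x_i$ and $dx_i$ have weight
one. Put $dx=dx_1\wedge\cdots\wedge dx_n$ and
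$$\zeta=(x_1\cdots x_n)^{p-1}dx.$$
The Cartier operator on top forms is an additive map $\Tr\colon\Omega^n\to S$
which kills exact forms and satisfies
$$\Tr(g^p\zeta)=g,\qquad \Tr(\frb\,dx)=\frb^{[1/p]}$$
for every $g\in S$ and every ideal $\frb$.

Let $\cL(\cA)$ be the algebra of rational forms generated by $\Omega$ and the
forms $dh_i/h_i$. It is a finitely generated $S$-module, graded by weight. A
subscript on a graded module will always refer to the weight.

\begin{lemma}\label{log}
If $\cA$ is essential and $n\geq 1$, then $H^i_{\frm}(\cL(\cA))_e=0$ for all
$i$ and all $e\geq 0$.
\end{lemma}

\begin{proof}
Let $\cA$ be for the moment any central arrangement, and let $H\in\cA$ have
equation $\ell$. Let $\cA'$ be obtained by deleting $H$, and let $\cA''$ be the
arrangement induced on $H$. Every element of $\cL(\cA)$ can be written as
$\eta_1+(d\ell/\ell)\wedge\eta_2$ with $\eta_1,\eta_2\in\cL(\cA')$, and its
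residue along $H$ is $\eta_2|_H$. This gives a complex of graded $S$-modules
\begin{equation}\label{delres}
0\longrightarrow\cL(\cA')\longrightarrow\cL(\cA)\longrightarrow
\cL(\cA'')\longrightarrow 0,
\end{equation}
which is exact except possibly in the middle.

We show that it is exact by comparing Hilbert series. For
$I\subseteq\{1,\ldots,d\}$, let $\omega_I=\bigwedge_{i\in I}dh_i/h_i$. These
forms satisfy the Orlik--Solomon relations, so their span is spanned by those
$\omega_I$ for which $I$ contains no broken circuit. Such sets $I$ are
independent, and the number $b_j(\cA)$ of those of size $j$ satisfies
$b_j(\cA)=b_j(\cA')+b_{j-1}(\cA'')$ (see \cite[Chapter~3]{OT}).

Filter $\cL(\cA)$ by $F_j=\sum_{|I|\leq j}\Omega\wedge\omega_I$. For $i\in I$
we have $h_i\omega_I\in F_{|I|-1}$ and $dh_i\wedge\omega_I=0$. Hence
$F_j/F_{j-1}$ is a quotient of a sum of $b_j(\cA)$ modules of the form
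$\Omega_W$, with $\dim W=n-j$. The Hilbert series of $\cL(\cA)$ is therefore
bounded coefficientwise by
$$N(\cA)=\sum_jb_j(\cA)\left(\frac{1+T}{1-T}\right)^{n-j}.$$
We have equality for the empty arrangement, and $N(\cA)=N(\cA')+N(\cA'')$. If
equality holds for $\cA'$ and $\cA''$, then (\ref{delres}) shows that it holds
for $\cA$ and that (\ref{delres}) is exact. By induction on $d$, this is always
the case.

Suppose now that $\cA$ is essential. If $d=n$, then $\cL(\cA)$ is a free module
generated in weight zero, and the assertion is clear. Otherwise $n\geq 2$, and
we can choose $H$ such that $\cA'$ is essential. Since $\cA''$ is essential as
well, we conclude by induction using (\ref{delres}).
\end{proof}

For $W\in L'(\cA)$, let $\frd_W\subset\Omega$ be the ideal generated by all
$\ell$ and $d\ell$ with $\ell\in W^{\perp}$. Its powers are subcomplexes of
$\Omega$, and
\begin{equation}\label{top}
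\frd_W^m\cap\Omega^n=I_W^{m-r(W)}dx.
\end{equation}
A \emph{flag} of length $t\geq 0$ is a chain
$\sigma=(W_1\supsetneq\cdots\supsetneq W_t)$ in $L'(\cA)$. Given a function
$m\colon L'(\cA)\to\ZZ_{>0}$, we put
$$\Omega_{\sigma}(m)=\Omega\Big/\sum_{W\in\sigma}\frd_W^{m(W)},\qquad
\cC^t(m)=\bigoplus_{|\sigma|=t}\Omega_{\sigma}(m).$$
In particular $\cC^0(m)=\Omega$. These modules form a complex $\cC(m)$ under
$$(\delta\beta)_{\sigma}=\sum_{i=1}^t(-1)^i\beta_{\sigma\setminus W_i}.$$
We denote by $\Tot\cC(m)$ the total complex, whose differential on $\cC^t(m)$
is $\delta+(-1)^td$.

If $W$ is the smallest member of a nonempty flag $\sigma$, then a choice of a
complement of $W$ in $V$ gives a decomposition
\begin{equation}\label{split}
\Omega_{\sigma}(m)=Z_{\sigma}\otimes_k\Omega_W,
\end{equation}
where $Z_{\sigma}$ is a quotient of $\Omega_{V/W}$ concentrated in weights
$<m(W)$.

A vector $w\in\ZZ_{>0}^d$ defines a function $W\mapsto w(W)$, and hence a
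complex $\cC(w)$. We compare it with the subcomplex
$$K(w)=\prod_{i=1}^d\frd_{H_i}^{w_i}=h^w\cdot\cL(\cA)\subseteq\Omega.$$

\begin{proposition}\label{resolution}
For every central arrangement and every $w\in\ZZ^d_{>0}$, the sequence
$$0\longrightarrow K(w)\longrightarrow\cC^0(w)\longrightarrow\cC^1(w)
\longrightarrow\cdots\longrightarrow\cC^n(w)\longrightarrow 0$$
is exact. In particular, $K(w)\to\Tot\cC(w)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Since $K(w)\subseteq\frd_W^{w(W)}$ for all $W$, the sequence is a complex of
graded $S$-modules, which we call $D$. We use induction on the codimension of
$\bigcap_iH_i$, the empty arrangement being a trivial case. Multiplying $V$ by a
vector space $V'$ replaces $D$ by $D\otimes_k\Omega_{V'}$, so we may assume
that $\cA$ is essential and $n\geq 1$.

Let $v\in V$ be nonzero. The module $\Omega_{\sigma}(w)$ vanishes at $v$ unless
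all members of $\sigma$ contain $v$. Thus the localization of $D$ at $v$ agrees
with that of the complex attached to the hyperplanes through $v$, which is
exact by induction. It follows that the cohomology of $D$ has finite length.

Put $|w|=\sum_iw_i$ and consider first a weight $e<|w|$. Then $K(w)_e=0$, and
the ideal $\frd_0^{|w|}$ attached to the subspace $0$ is zero in weight $e$.
Adjoining $0$ to a flag therefore does not change $\Omega_{\sigma}(w)_e$. Hence
$D_e$ is, up to a shift, the cone of an isomorphism, and it is exact.

Suppose next that $e\geq|w|$. We claim that the local cohomology of each term
of $D$ vanishes in weight $e$. For $K(w)$ this is Lemma~\ref{log}. For any
subspace $W\subseteq V$, the local cohomology of $\Omega_W$ lies in weights
$\leq 0$, which settles the case of $\cC^0(w)$. By (\ref{split}), each of the
remaining terms has a finite filtration whose quotients are modules $\Omega_W$
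with weights raised by less than $|w|$. This proves the claim. We deduce that
$R\Gamma_{\frm}(D)_e$ is exact. As the cohomology of $D$ has finite length,
$R\Gamma_{\frm}(D)$ is quasi-isomorphic to $D$, so $D_e$ is exact.
\end{proof}

Suppose that $\cA$ is essential. The part of $K(w)$ of degree $n$ is then
$P(w)dx$, where
$$P(w)=\big(h^w/h_B\ \big|\ B\text{ a basis}\big).$$
Here a \emph{basis} is a set $B$ of indices such that $(h_i)_{i\in B}$ is a
basis of $V^*$, and $h_B=\prod_{i\in B}h_i$.

\begin{corollary}\label{root}
If $\cA$ is essential and $w\in\ZZ_{>0}^d$, then for $0<\epsilon\ll 1$
$$\tau(h^{(1-\epsilon)w/p})=P(w)^{[1/p]}=\Tr(K(w)^n).$$
\end{corollary}

\begin{proof}
Proposition~\ref{resolution} gives $K(w)=\bigcap_W\frd_W^{w(W)}$. By
(\ref{top}) we get
$$P(w)=\bigcap_WI_W^{w(W)-r(W)}=\cI(h^{(1-\epsilon)w}).$$
If $q\gg 0$ and $B$ is a basis, then $(h^w/h_B)^q\,h_B^{q-1}$ is a multiple of
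$h^{\lceil q(1-\epsilon)w\rceil}$. Since $(h_B^{q-1})^{[1/q]}=S$, we see that
$P(w)\subseteq\tau(h^{(1-\epsilon)w})$. By (\ref{easy}) these two ideals are
equal, and it remains to apply $(-)^{[1/p]}$.
\end{proof}

The next proposition is the only place where the hypotheses of
Theorem~\ref{main} are used. Its proof adapts the construction of \cite{DI}. We
write $pr$ for the function $W\mapsto p\cdot r(W)$.

\begin{proposition}\label{cocycle}
Suppose that $\cA$ lifts modulo $p^2$ and that $p\geq n$. Choose the
coordinates so that $x_n\notin W^{\perp}$ for every nonzero $W\in L'(\cA)$.
Then $\Tot\cC(pr)$ has a cocycle of degree $n$ whose component in $\cC^0(pr)$
is $\zeta$.
\end{proposition}

\begin{proof}
Let $M$ and $M_W$ be as in the definition of a lifting, and lift the $x_i$ to a
basis $\tilde x_i$ of $M$. By a \emph{Frobenius lift} we mean a map
$\phi\colon M\to\Sym^pM$, semilinear for the Frobenius of $R$, such that
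$\phi(y)\equiv y^p\pmod p$ for all $y$. It is \emph{adapted} to $W$ if
$\phi(M_W)\subseteq\Sym^pM_W$.

For a flag $\sigma$, the modules $M_W$ with $W\in\sigma$ form a chain of direct
summands. By the choice of $x_n$, there is a basis of $M$ which contains
$\tilde x_n$ and a basis of each of them. Let $\phi_{\sigma}$ be the Frobenius
lift which raises the elements of this basis to the $p$-th power. It is adapted
to all members of $\sigma$, and $\phi_{\sigma}(\tilde x_n)=\tilde x_n^p$. For
the empty flag we use the basis $\tilde x_1,\ldots,\tilde x_n$.

Let $\phi_0,\ldots,\phi_t$ be any sequence chosen among the $\phi_{\sigma}$.
For $\ell\in V^*$ with lift $\tilde\ell\in M$, put
$$\zeta_i(\ell)=\frac{1}{p}\,d\phi_i(\tilde\ell)\in\Omega^1,\qquad
\gamma_{ij}(\ell)=\frac{1}{p}\big(\phi_i(\tilde\ell)-\phi_j(\tilde\ell)\big)
\in S.$$
These expressions do not depend on $\tilde\ell$, and they are $p$-linear in
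$\ell$. The forms $\zeta_i(\ell)$ are closed, and we have
$d\gamma_{ij}=\zeta_i-\zeta_j$ and $\gamma_{ij}+\gamma_{jl}=\gamma_{il}$.

Let $\Delta^t$ be the affine space with coordinates $u_0,\ldots,u_t$ subject to
$\sum_iu_i=1$. On $\Delta^t\times V$ consider the closed one-forms
$$\theta(\ell)=\zeta_j(\ell)+d\Big(\sum_iu_i\gamma_{ij}(\ell)\Big)
=\sum_iu_i\zeta_i(\ell)+\sum_i\gamma_{ij}(\ell)\,du_i.$$
They do not depend on $j$. Therefore the closed form
$$\theta=\theta(x_1)\wedge\cdots\wedge\theta(x_n)$$
restricts on the face $u_i=0$ to the form attached to the sequence with
$\phi_i$ omitted.

We want to integrate $\theta$ over $\Delta^t$. Eliminate $u_0$, and give the
$u_i$ and the $du_i$ degree one. Since $\theta(x_n)=x_n^{p-1}dx_n$, the form
$\theta$ has degree at most $n-1<p$ in these variables. The usual rule
$$\int_{\Delta^t}u_1^{\nu_1}\cdots u_t^{\nu_t}\,du_1\wedge\cdots\wedge du_t
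=\frac{\nu_1!\cdots\nu_t!}{(\nu_1+\cdots+\nu_t+t)!}$$
has no denominators divisible by $p$ in degrees $<p$. The differential and the
restrictions to faces do not raise this degree. Thus Stokes' formula holds in
this range over $\ZZ_{(p)}$, and hence over $k$. Writing the $du_i$ on the left,
we define
$$b(\phi_0,\ldots,\phi_t)=\int_{\Delta^t}\theta\in\Omega^{n-t}.$$
Since $\theta$ is closed, for $t\geq 1$ we get
\begin{equation}\label{stokes}
\sum_{i=0}^t(-1)^ib(\phi_0,\ldots,\widehat{\phi_i},\ldots,\phi_t)
+(-1)^t\,db(\phi_0,\ldots,\phi_t)=0.
\end{equation}

Suppose that all the $\phi_i$ are adapted to $W$. For $\ell\in W^{\perp}$ we
may take $\tilde\ell\in M_W$, so $\zeta_i(\ell)$ and $\gamma_{ij}(\ell)$ lie in
$\frd_W^p$. By $p$-linearity, $\theta$ is a scalar multiple of
$\theta(\ell_1)\wedge\cdots\wedge\theta(\ell_n)$ for any basis $(\ell_i)$ of
$V^*$. Taking a basis which contains one of $W^{\perp}$, we see that
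\begin{equation}\label{adapted}
b(\phi_0,\ldots,\phi_t)\in\frd_W^{pr(W)}.
\end{equation}

Now let $\sigma=(W_1,\ldots,W_t)$ be a flag. For a permutation $\pi$ of
$\{1,\ldots,t\}$, let $\sigma(\pi,i)$ be the subflag with members
$W_{\pi(1)},\ldots,W_{\pi(i)}$. Put
$$\beta_{\sigma}=\sum_{\pi}\sgn(\pi)\,
b\big(\phi_{\emptyset},\phi_{\sigma(\pi,1)},\ldots,\phi_{\sigma(\pi,t)}\big).$$
Clearly $\beta_{\emptyset}=\zeta$. For $t\geq 1$, multiply (\ref{stokes}) by
$\sgn(\pi)$ and sum over $\pi$. The terms with $i=0$ vanish in
$\Omega_{\sigma}(pr)$, by (\ref{adapted}) applied to $W_{\pi(1)}$. The terms
with $0<i<t$ cancel in pairs, on exchanging $\pi(i)$ and $\pi(i+1)$. The terms
with $i=t$ and $\pi(t)=j$ add up to $(-1)^j\beta_{\sigma\setminus W_j}$. We
obtain
$$(\delta\beta)_{\sigma}+(-1)^td\beta_{\sigma}=0
\quad\text{in }\Omega_{\sigma}(pr),$$
so $\beta=(\beta_{\sigma})$ is the required cocycle.
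\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\cA$ is essential. Put $w=pa$. The second equality in
(\ref{formula}) follows from (\ref{defI}). In view of (\ref{easy}) and
Corollary~\ref{root}, it is enough to show that every
$$g\in\bigcap_WI_W^{\lceil w(W)/p\rceil-r(W)}$$
lies in $\Tr(K(w)^n)$.

For such $g$ we have $g^p\frd_W^{pr(W)}\subseteq\frd_W^{w(W)}$ for every $W$.
Since $d(g^p)=0$, multiplication by $g^p$ is a morphism of complexes
$$\Tot\cC(pr)\longrightarrow\Tot\cC(w).$$
Let $\beta$ be the cocycle in Proposition~\ref{cocycle}. By
Proposition~\ref{resolution}, the cocycle $g^p\beta$ is cohomologous to some
$\eta\in K(w)^n$. Comparing the components in $\cC^0(w)=\Omega$, we see that
$g^p\zeta-\eta$ is an exact form. Hence $\Tr(\eta)=\Tr(g^p\zeta)=g$, which
proves (\ref{formula}).

Given $\lambda\geq 0$, let $\mu=(\lfloor p\lambda\rfloor+1)/p$, so that
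$\lambda<\mu\leq\lambda+1/p$. For small $\epsilon>0$ we have
$$\cI(f^{\lambda+1/p})\subseteq\cI(f^{\mu-\epsilon})=\tau(f^{\mu-\epsilon})
\subseteq\tau(f^{\lambda}).$$
Together with (\ref{easy}), this gives (\ref{sandwich}).
\end{proof}

\begin{remark}\label{uniform}
For every $d$ there is $p_0(d)$ such that (\ref{formula}) holds for \emph{all}
arrangements of $d$ hyperplanes in characteristic $p>p_0(d)$. Indeed, we may
assume that $n\leq d$. The $n\times d$ matrices in which every set of columns
has a prescribed rank form a scheme of finite type over $\ZZ$, and there are
finitely many such schemes. By generic smoothness and noetherian induction,
after inverting finitely many primes each of them is a finite union of locally
closed subschemes smooth over $\ZZ$. Every $k$-point then lifts to an
$R$-point, and the spans of the sets of columns of the lifted matrix give the
modules $M_W$.
\end{remark}

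\begin{remark}\label{recover}
Theorem~\ref{main} implies the main theorem of \cite{Mus}. Spread out a complex
arrangement over a finitely generated subring of $\CC$, and fix $\lambda$. At a
general closed point, (\ref{sandwich}) holds by Remark~\ref{uniform}. Its outer
terms are equal, because $p$ is large. Its middle term is the reduction of the
multiplier ideal, by \cite{HY}. Hence the multiplier ideal and the intersection
(\ref{defI}) have the same general reductions, and so they coincide.
\end{remark}

\section{Arrangements without a lifting}

In this section $\cA$ and $p$ are arbitrary. We first compute the cohomology of
the terms of $\cC(w)$ for the de Rham differential. Recall that the inverse
Cartier operator is a $p$-linear bijection $\Omega^j\to H^j(\Omega)$ which is
independent of the coordinates. It sends
$x^{\nu}\bigwedge_{i\in J}dx_i/x_i$ to the class of
$x^{p\nu}\bigwedge_{i\in J}dx_i/x_i$.

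\begin{lemma}\label{cartier}
Let $w\in\ZZ_{>0}^d$ and $m(W)=\lceil w(W)/p\rceil$. For every flag $\sigma$,
the inverse Cartier operator induces a bijection
$\Omega^j_{\sigma}(m)\to H^j(\Omega_{\sigma}(w))$, which multiplies weights by
$p$.
\end{lemma}

\begin{proof}
Choose coordinates such that each $W\in\sigma$ is defined by
$x_1,\ldots,x_{r(W)}$. The complex $\Omega$ is the direct sum, over
$\alpha\in\NN^n$, of the subcomplexes
$$\Omega^{(\alpha)}=x^{\alpha}\cdot
{\textstyle\bigwedge}\langle dx_i/x_i\mid\alpha_i>0\rangle.$$
On $\Omega^{(\alpha)}$ the differential is the exterior product with
$\sum_i\alpha_idx_i/x_i$. It is zero if $\alpha\in p\NN^n$, and
$\Omega^{(\alpha)}$ is exact otherwise. The complex $\Omega_{\sigma}(w)$ is the
sum of those $\Omega^{(\alpha)}$ for which
$\alpha_1+\cdots+\alpha_{r(W)}<w(W)$ for all $W\in\sigma$. For $\alpha=p\nu$,
this inequality says that $\nu_1+\cdots+\nu_{r(W)}<m(W)$.
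\end{proof}

Without a lifting we do not have the cocycle of Proposition~\ref{cocycle}. To
prove that a test ideal is trivial, however, it is enough to work modulo
$\frm^{[p]}$. There the obstruction vanishes for reasons of degree.

\begin{proof}[Proof of Theorem~\ref{general}]
For the first assertion, we may assume that $\cA$ is essential. Put $w=pa$. By
Corollary~\ref{root} and homogeneity, we need to show that
$P(w)\not\subseteq\frm^{[p]}$.

Let $U$ be the span of $x_1^p,\ldots,x_n^p$, which does not depend on the
coordinates. Its elements act on all our complexes and commute with the
differentials. For such a complex $E$, let
$$\overline{E}={\textstyle\bigwedge}U\otimes_kE$$
be the total Koszul complex, with $U$ placed in degree $-1$ and weight $p$. This
construction is exact and preserves quasi-isomorphisms.

Define the \emph{height} of an element of degree $i$ and weight $e$ to be
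$i+e/p$. The elements of $\bigwedge U$ have height zero. Therefore an upper
bound for the heights in the cohomology of a complex remains valid for its
Koszul complex.

Let $\sigma$ be a nonempty flag with smallest member $W$, and let $r=r(W)$. We
claim that the cohomology of $\overline{\Omega_{\sigma}(w)}$ has heights at most
$2n-r$. By (\ref{split}), this complex is the tensor product of the Koszul
complex of $Z_{\sigma}$ on $x_1^p,\ldots,x_r^p$ and the Koszul complex of
$\Omega_W$ on $x_{r+1}^p,\ldots,x_n^p$.

Consider the first factor. By Lemma~\ref{cartier} applied to $V/W$, a nonzero
homogeneous class in $H^j(Z_{\sigma})$ has weight $pl$, with $j\leq l$ and
$pl<w(W)$. The hypothesis gives $l\leq\lfloor r/2\rfloor$, so the height $j+l$
is at most $r$. The second factor is quasi-isomorphic to the tensor product of
$n-r$ copies of the complex
$$k[x]/(x^p)\longrightarrow k[x]/(x^p)\,dx.$$
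The cohomology of this complex is spanned by $1$ and $x^{p-1}dx$, which have
heights $0$ and $2$. Altogether the heights are at most $r+2(n-r)$, as claimed.

Let $Q$ be the kernel of the projection $\Tot\cC(w)\to\Omega$. It has a
filtration whose quotients are the complexes $\Omega_{\sigma}(w)[-t]$, where
$\sigma$ has length $t\geq 1$. With the above notation we have $t\leq r$. Hence
all heights in the cohomology of $\overline{Q}$ are at most $2n$, and in
particular $H^{n+1}(\overline{Q})_{pn}=0$. Using Proposition~\ref{resolution},
we conclude that
$$H^n\big(\overline{K(w)}\big)\longrightarrow H^n(\overline{\Omega})
=\Omega^n/(\frm^{[p]}\Omega^n+d\Omega^{n-1})$$
is surjective in weight $pn$. The source is a quotient of $P(w)dx$, and the
target contains the nonzero class of $\zeta$, which has weight $pn$. Therefore
$P(w)\not\subseteq\frm^{[p]}$.

For the last assertion, the first inclusion follows from (\ref{easy}). Let
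$v\in V$ lie outside $Z(\cI(f^{2\lambda+2/p}))$. The test ideals at $v$ depend
only on the hyperplanes through $v$. Every intersection $W$ of such hyperplanes
satisfies $(\lambda+1/p)s(W)<r(W)/2$. The first assertion thus applies to them
with all $a_i$ equal to $(\lfloor p\lambda\rfloor+1)/p$, and it shows that
$\tau(f^{\lambda})$ is trivial at $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound follows from (\ref{easy}). If
$c=\lfloor p\cdot\lc(f)/2\rfloor$ is positive, Theorem~\ref{general} applies
with all $a_i=c/p$. In any case we get $\fpt(f)\geq c/p>\lc(f)/2-1/p$. The last
assertion follows in the same way from (\ref{formula}), with
$c=\lfloor p\cdot\lc(f)\rfloor$.
\end{proof}

In dimension three the failure of (\ref{formula}) can be measured exactly. We
write $\cC(m)^j$ for the subcomplex of $(\cC(m),\delta)$ formed by the
$j$-forms.

\begin{proposition}\label{defect}
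Let $\cA$ be an essential arrangement in $k^3$, let $w\in\ZZ_{>0}^d$, and put
$a=w/p$ and $m(W)=\lceil a(W)\rceil$. For $0<\epsilon\ll 1$ there is an
isomorphism of abelian groups
$$\cI(h^{(1-\epsilon)a})/\tau(h^{(1-\epsilon)a})\simeq H^2(\cC(m)^2).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{cartier} and Proposition~\ref{resolution}, the double complex
$\cC(w)$ gives a spectral sequence
$$E_2^{t,j}=H^t(\cC(m)^j)\Longrightarrow H^{t+j}(K(w)).$$
By (\ref{top}) we have $E_2^{0,3}=\cI(h^{(1-\epsilon)a})dx$, and by
Corollary~\ref{root} we have $E_{\infty}^{0,3}=\tau(h^{(1-\epsilon)a})dx$.

In weights $<m(0)$ the complex $\cC(m)$ is exact, by the cone argument in the
proof of Proposition~\ref{resolution}. In weights $\geq m(0)$ the flags
containing $0$ contribute nothing. Hence $E_2^{t,j}=0$ for $t\geq 3$, and the
map $d_2\colon E_2^{0,3}\to E_2^{2,2}$ has kernel $E_{\infty}^{0,3}$ and
cokernel $E_{\infty}^{2,2}$. The cokernel is zero because $H^4(K(w))=0$.
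\end{proof}

\begin{example}\label{ex_counter}
Let $p\geq 5$, and let $\cA$ consist of all planes in $k^3$ defined over
$\FF_p$. This is the configuration used by Cascini and Tanaka \cite{CT} to
violate Kawamata--Viehweg vanishing. Let $x,y,z$ be the coordinates and let $O$
be the line $x=y=0$. Put $w_i=1$ for the $p+1$ planes containing $O$, and
$w_i=2$ for the other $p^2$ planes. We show that (\ref{formula}) fails for
$a=w/p$.

We have $m(H)=1$ for every plane $H$, and $m(\Lambda)=3$ for every line
$\Lambda\neq O$ in $L'(\cA)$. Moreover $m(0)=2p+2$. We work in weight $2p+2$,
where the flags containing $0$ do not contribute. By Proposition~\ref{defect},
it is enough to find a nonzero linear function $\Phi$ on this part of
$\bigoplus_{H\supset\Lambda}\Omega^2_{(H,\Lambda)}(m)$ which vanishes on the
image of $\delta$.

If $H\supset O$, we let $\Phi$ be zero on the summand for $(H,\Lambda)$.
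Otherwise $x,y$ are coordinates on $H$. An element of the summand is then a form
$u\,dx\wedge dy$, where $u\in k[x,y]$ has degree $2p$ and is taken modulo the
square of the equation of $\Lambda$. We put
$$\Phi(u\,dx\wedge dy)=\Res_{\Lambda}\frac{u\cdot(x\,dy-y\,dx)}{(x^py-xy^p)^2},$$
the residue being taken on $\PP(H)\simeq\PP^1$. This is well defined and
nonzero, since the denominator vanishes to order exactly two at $\Lambda$.

By the residue theorem, $\Phi$ kills the image of $\Omega^2_{(H)}(m)$ for every
$H$. It clearly kills the image of $\Omega^2_{(O)}(m)$. Consider finally a line
$\Lambda\neq O$. After a change of coordinates over $\FF_p$ preserving $O$,
which only rescales $\Phi$, we may assume that $\Lambda$ is given by $y=z=0$.
The planes which contribute are those given by $z=cy$, with $c\in\FF_p$. A
two-form on $V$ restricts on such a plane to
$$\big(A(x,y,cy)+cB(x,y,cy)\big)\,dx\wedge dy$$
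for some $A,B\in S$. Modulo $y^2$ this is a polynomial in $c$ of degree at most
two, and so is its residue. As $2<p-1$, the sum over $c\in\FF_p$ is zero. Thus
$\Phi$ has the required properties.
\end{example}

\section{$F$-jumping coefficients of hyperplane arrangements}

A number $\lambda>0$ is an \emph{$F$-jumping coefficient} of $f$ if
$\tau(f^{\lambda})\neq\tau(f^{\lambda-\epsilon})$ for all small $\epsilon>0$.
The \emph{jumping coefficients} are defined in the same way from the ideals
(\ref{defI}). Both families of ideals are right continuous in $\lambda$, and
both sets of coefficients are discrete (see \cite{BMS} for test ideals).

\begin{corollary}\label{jumping}
Under the hypotheses of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item For $c\in\NN$, the interval $[c/p,(c+1)/p)$ contains an $F$-jumping
coefficient if and only if it contains a jumping coefficient.
\item We have $\tau(f^{\lambda})=\cI(f^{\lambda})$ unless
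$\lfloor p\xi\rfloor/p\leq\lambda<\xi$ for some jumping coefficient $\xi$.
\item If $p\geq d^2$, then every ideal $\cI(f^{\lambda})$ is a test ideal of
$f$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two families agree at zero and immediately to the left of every positive
multiple of $1/p$, which gives (1). For (2), let
$\mu=(\lfloor p\lambda\rfloor+1)/p$. The assumption says that there is no
jumping coefficient in $(\lambda,\mu)$, so
$$\cI(f^{\lambda})=\cI(f^{\mu-\epsilon})=\tau(f^{\mu-\epsilon})
\subseteq\tau(f^{\lambda}),$$
and we conclude by (\ref{easy}). Finally, the jumping coefficients have
denominators at most $d$. If $\xi<\xi'$ are consecutive among zero and these
numbers, then $\xi'-\xi\geq 1/d^2$. When $p\geq d^2$, the interval $(\xi,\xi']$
therefore contains a multiple of $1/p$, and (3) follows from (\ref{formula}).
\end{proof}

\begin{example}\label{ex_sharp}
The exceptional intervals in Corollary~\ref{jumping} cannot be shortened in
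general. Let $f=x^d-y^d$ with $d\geq 3$, and suppose that $p=cd-1$ for an
integer $c$. Every arrangement in the plane satisfies the hypotheses of
Theorem~\ref{main}. We have $\lc(f)=2/d$ and $\lfloor 2p/d\rfloor=2c-1$. Since
$f^{2c-1}\in(x^p,y^p)$, the ideal $\tau(f^{(2c-1)/p})$ is proper.
Corollary~\ref{cor} now gives
$$\fpt(f)=\frac{2c-1}{p}=\lc(f)-\frac{d-2}{dp}.$$
Taking $d$ large, we see that the shift $1/p$ in (\ref{sandwich}) cannot be
replaced by $\gamma/p$ with $\gamma<1$. This remains so if $p$ is required to
be large in terms of the arrangement.
\end{example}

\begin{example}\label{ex_ajt}
The fact that Theorem~\ref{general} is uniform in the dimension has concrete
consequences. Let $A_1,\ldots,A_t$ be invertible $n\times n$ matrices over
$\FF_p$, with $4t\leq p$. Write the product of the $tn$ linear forms given by
their rows as a multiple of $h^c$, where $c\in\ZZ^d_{>0}$. Then
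$c(W)\leq t\cdot r(W)$. If $w_i=c_i+1$, we get
$w(W)\leq 2c(W)\leq p\cdot r(W)/2$.

By Theorem~\ref{general} and Corollary~\ref{root}, we have
$P(w)\not\subseteq\frm^{[p]}$. Since $P(w)\subseteq(h^c)$, the homogeneous
polynomial $h^c$ has a monomial with all exponents less than $p$. It is
therefore a nonzero function on $\FF_p^n$. In other words, there is a vector $v$
such that no $A_iv$ has a zero entry. For $t=2$ this is the conjecture of Alon,
Jaeger and Tarsi for all primes $p\geq 11$. Nagy and Pach \cite{NP} proved it
for $p>61$, $p\neq 79$, by a different method.
\end{example}

Example~\ref{ex_counter} concerns a nontrivial ideal, so it does not rule out a
sharp form of Theorem~\ref{general}. We have not been able to decide the
following.

\begin{question}
Let $\cA$ be any essential arrangement and let $w\in\ZZ_{>0}^d$ satisfy
$w(W)\leq p\cdot r(W)$ for all $W\in L'(\cA)$. Is it true that
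$P(w)\not\subseteq\frm^{[p]}$?
\end{question}

The answer is positive under the hypotheses of Theorem~\ref{main}. A positive
answer in general would remove the factor two from Corollary~\ref{cor}. For a
union of $p$ bases, it would give the conjecture of Alon, Linial and Meshulam on
permanents (see \cite{ALM} and \cite[Conjecture~2]{Yu}). A similar factor two
appears in the recent proofs of the additive basis conjecture, which use
$2(p-1)$ bases (see \cite{Yu} for $p=3$ and \cite{AB} in general).

\begin{question}
Does (\ref{formula}) hold for arrangements which lift modulo $p^2$ when $p<n$?
In our proof the inequality $p\geq n$ serves only to integrate over simplices
in Proposition~\ref{cocycle}.
\end{question}

\end{document}
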